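\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\p}{\dot{p}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title{Promotion on $E_6$ crystals as a rotation of string coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones and Schilling described the Kirillov--Reshetikhin crystals $B^{r,s}$ of
type $E_6^{(1)}$, for $r=1,2,6$ and all $s\ge1$, by a promotion operator of
order three. We give a short proof of their theorem that needs no computer
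calculation. For the adjoint node, the $D_4$-highest weight nodes are labeled by
eleven nonnegative integers subject to one linear equation, and promotion
permutes these integers. The uniqueness part of the argument also applies in
type $E_7^{(1)}$, where it proves the conjecture of Jones and Schilling on the
adjoint crystals $B^{1,s}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $\theta$ be the highest root of a simple Lie algebra of type $E$. Without
its $0$-arrows, the Kirillov--Reshetikhin crystal $B^{r,s}$ for the adjoint node
$r$ is the classical crystal
\begin{equation}\label{e:decomp}
  \bigoplus_{k=0}^s B(k\theta),
\end{equation}
see~\cite{Cha01}. For $s=1$, the $0$-arrows were found in all types by Benkart,
Frenkel, Kang and Lee~\cite{BFKL06}. In type $E_6^{(1)}$, Jones and
Schilling~\cite{JS10} obtained them for every $s$ from a promotion operator $p$,
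which realizes the rotation of the affine Dynkin diagram. They also treated the
minuscule nodes $r=1,6$.

The operator $p$ is easy to write down, and the work lies in showing that it has
order three. The proof in~\cite{JS10} uses a tableau model, a computation in the
$2430$-element crystal $B(2\Lambda_2)$, composition graphs, and six linear
systems whose solutions are compared using the circuits of an oriented matroid.
In this paper we replace these steps by a direct argument. We label the
$D_4$-highest weight nodes of~\eqref{e:decomp} by the solutions in nonnegative
integers of
\begin{equation}\label{e:simplex}
  (x_0+x_1+x_6)+(y_0+y_1+y_6)+(h_0+h_1+h_6)+v+2w=s,
\end{equation}
and we show that $p$ rotates the subscripts $0\mapsto1\mapsto6\mapsto0$. There
are no cases to consider. Monotonicity of string lengths gives inequalities
between the coordinates of $b$ and those of $p(b)$, and these are equalities
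because both sides have the same sum over all $b$.

Besides standard properties of crystals, the proof uses Littelmann's string
parametrization of the classical crystals $B(\lambda)$~\cite{Lit98}. No result
of~\cite{JS10} is assumed. In type $E_6^{(1)}$, the existence of $B^{r,s}$ is
used only to identify it with the crystal that we have constructed. For $r=2$,
this identification rests in~\cite{JS10} on the uniqueness
theorem~\cite[Theorem~6.1]{KMOY07}; we prove the case we need in
Lemma~\ref{l:unique}.

The strategy of defining $0$-arrows by a diagram automorphism, and of
recognizing an affine crystal from two classical restrictions, goes back to work
on the nonexceptional types; see~\cite{OS08,FOS09}. For minuscule nodes, there
are more recent models in terms of PBW crystals, due to Jang~\cite{Jan21} in
type $E$ and to Jang and Scrimshaw~\cite{JaS26} in all types. These do not
cover the adjoint node. For the adjoint node of $E_7^{(1)}$, a formula for the
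$0$-arrows was proposed in~\cite[Conjecture~3.26]{JS10}, and Biswal and
Scrimshaw suggested an approach to it through
type~$A_7$~\cite[Section~4]{BS19}. We know of no earlier proof of this
conjecture.

Section~\ref{s:classical} recalls what we need about classical crystals.
Section~\ref{s:affine} contains the proofs: the minuscule nodes are treated in
Theorem~\ref{t:minuscule}, the adjoint node in Theorem~\ref{t:main}, and type
$E_7^{(1)}$ in Theorem~\ref{t:E7}. Section~\ref{s:outlook} lists some remaining
questions.

\section{String coordinates for highest weight crystals}\label{s:classical}

\subsection{Notation and standard facts}\label{ss:notation}

Let $I$ be the index set of $E_6$ or $E_7$ in Bourbaki's labeling, and let
$\widetilde I=I\cup\{0\}$. The diagram $E_6^{(1)}$ consists of the three arms
$4$--$2$--$0$, $4$--$3$--$1$ and $4$--$5$--$6$. The diagram $E_7^{(1)}$ is the
chain $0$--$1$--$3$--$4$--$5$--$6$--$7$ with $2$ attached to $4$. All weights
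are classical, roots have square length $2$, and $\alpha_0=-\theta$. For a node
$b$ of a crystal we put $\wt_i(b)=(\wt(b),\alpha_i)$ for all
$i\in\widetilde I$. These are the coordinates of the affine level-$0$ weight of
$b$.

As usual, $\varepsilon_i(b)$ and $\varphi_i(b)$ count how many times $e_i$ and
$f_i$ can be applied to $b$ without giving $\zero$, and $b$ is
\emph{$J$-highest weight} if $\varepsilon_j(b)=0$ for all $j\in J$. A finite
crystal of finite type is \emph{classical} if it is a direct sum of highest
weight crystals $B(\lambda)$. Such a crystal is determined up to isomorphism by
its character. A finite crystal of finite type is classical as soon as all its
restrictions to two colors are~\cite[Proposition~2.4.4]{KKM92a}.

In a simply laced classical crystal, $f_i$ and $f_j$ commute if $i$ and $j$ are
not adjacent, and
\begin{equation}\label{e:mono}
  \varphi_i(f_jb)\ge\varphi_i(b),\qquad
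  \varepsilon_i(f_jb)\le\varepsilon_i(b)
  \qquad\text{whenever $i\ne j$ and $f_jb\ne\zero$};
\end{equation}
see~\cite[Axiom~(P4)]{Ste03}. In particular, if $j\notin J$, then $f_j$ sends a
$J$-highest weight node to another such node or to $\zero$.

\subsection{Littelmann's inequalities}\label{ss:strings}

We use the following three words $(i_1,\dots,i_N)$, where $D_5$ is the
subdiagram $\{1,\dots,5\}$ of $E_6$:
\begin{align*}
 D_5&:\quad(1,3,4,2,5,4,3,1),\\
 E_6&:\quad(1,3,4,2,5,4,3,1,\;6,5,4,2,3,4,5,6),\\
 E_7&:\quad(7,6,5,4,2,3,4,5,6,\;1,3,4,2,5,4,3,1,\;7,6,5,4,2,3,4,5,6,7).
\end{align*}

\begin{theorem}[{\cite[Proposition~1.5 and Sections~7, 8]{Lit98}}]\label{t:strings}
In each of these types, let $J$ be the index set with the last letter $i_N$
removed, and let $u$ be the highest weight node of $B(\lambda)$. The $J$-highest
weight nodes of $B(\lambda)$ are, without repetition, the nodes
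$b=f_{i_N}^{n_N}\cdots f_{i_1}^{n_1}u$ whose exponents satisfy
$A_j\le n_j\le U_j$ for all $j$, where
\[
 A_j=\max\bigl(\{0\}\cup\{n_l: l<j,\ i_l\text{ is adjacent to }i_j\}\bigr),
 \qquad
 U_j=\Bigl(\lambda-\sum_{l<j}n_l\alpha_{i_l},\ \alpha_{i_j}\Bigr).
\]
Moreover $\varepsilon_{i_N}(b)=n_N$, and hence $\varphi_{i_N}(b)=U_N-n_N$.
\end{theorem}

Littelmann parametrizes all of $B(\lambda)$, by continuing the word with a
reduced word for the longest element of the Weyl group of $J$. The $J$-highest
weight nodes are those whose additional exponents vanish. Since $A_j$ and $U_j$
depend only on earlier exponents, the inequalities can be solved from left to
right. For the weights considered below, $A_j=U_j$ at many of the steps.

\section{Affine structure}\label{s:affine}

We first relate affine structures to twisted isomorphisms in
Section~\ref{ss:twisted}. Sections~\ref{ss:L1} and~\ref{ss:L2} concern type
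$E_6$ and are independent of each other. Section~\ref{ss:E7} concerns type
$E_7$.

\subsection{Twisted isomorphisms}\label{ss:twisted}

Let $\p$ be the diagram automorphism with cycles $(0\,1\,6)(2\,3\,5)$ in type
$E_6^{(1)}$ and $(0\,7)(1\,6)(3\,5)$ in type $E_7^{(1)}$. Put
$\ell=\p^{-1}(0)$, so that $\ell$ is $6$ or $7$, respectively. The rule
$\alpha_i\mapsto\alpha_{\p(i)}$ for $i\in\widetilde I$ defines an automorphism
of the finite root system, also denoted by $\p$. It belongs to the Weyl group:
in type $E_7$ every automorphism does, and in type $E_6$ the Weyl group has
index two while $\p$ has order three. Thus $\p$ fixes the character of every
classical crystal.

The next definition and part (1) of the lemma are due to Jones and
Schilling~\cite[Section~3.1]{JS10}.

\begin{definition}
Let $B$ be a classical crystal with index set $I$. A \emph{twisted isomorphism}
of $B$ is a bijection $q:B\to B$, extended by $q(\zero)=\zero$, such that
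$qf_i=f_{\p(i)}q$ and $qe_i=e_{\p(i)}q$ for all $i\in I\setminus\{\ell\}$. A
\emph{(combinatorial) affine structure} on $B$ is a choice of $0$-arrows for
which the restriction to any two colors of $\widetilde I$ is classical.
\end{definition}

\begin{lemma}\label{l:twisted}
Let $B$ be a classical crystal with index set $I$.
\begin{enumerate}
\item In type $E_6$, if $q$ is a twisted isomorphism of $B$ with $q^3=1$, then
$f_0=qf_6q^{-1}=q^{-1}f_1q$ is an affine structure on $B$.
\item Every affine structure on $B$ has the form $f_0=qf_\ell q^{-1}$ for some
twisted isomorphism $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The two formulas for $f_0$ agree because $f_6=qf_1q^{-1}$ and $q^3=1$.
Hence $qf_i=f_{\p(i)}q$ for all $i\in\widetilde I$. A pair of colors omits one
of $0,1,6$, so a power of $\p$ moves it into $I$, where the restriction is
classical.

(2) Let $a_i$ be the coefficients of the null root. The function
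$\sum_{i\in\widetilde I}a_i(\varphi_i-\varepsilon_i)$ is constant on each
connected component and sums to zero over it. So it vanishes, which means that
$\varphi_0-\varepsilon_0=\wt_0$. Now let $B'$ be the set $B$ with the operators
$f'_i=f_{\p(i)}$ for $i\in I$ and the weight function $\p^{-1}\circ\wt$. It is
classical, since its restrictions to two colors are, and it has the same
character as $B$. Take for $q$ an isomorphism $B\to B'$.
\end{proof}

For a minuscule or adjoint node $r$, the Kirillov--Reshetikhin crystal $B^{r,s}$
exists by~\cite[Propositions~3.4.4 and~3.4.5]{KKM92b}. By~\cite{Cha01}, it is an
affine structure on $B(s\Lambda_r)$ in the minuscule case and
on~\eqref{e:decomp} in the adjoint case. We use nothing else about it.

In type $E_6$, we write $K=\{2,3,4,5\}$ for the $\p$-stable subdiagram of type
$D_4$. We write $\sigma$ for the diagram automorphism $(1\,6)(3\,5)$, and also
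for the induced bijections $B(\lambda)\to B(\sigma\lambda)$.

\subsection{Affine structures for $\Lambda_1$ and $\Lambda_6$}\label{ss:L1}

\begin{theorem}[{\cite[Section~3.3]{JS10}}]\label{t:minuscule}
Let $r\in\{1,6\}$ and $s\ge1$. The crystal $B(s\Lambda_r)$ has exactly one
twisted isomorphism $p$. It has order three and satisfies
$\wt\circ p=\p\circ\wt$. The rule $f_0=p^{-1}f_1p$ gives the only affine
structure on $B(s\Lambda_r)$, and the resulting crystal is isomorphic to
$B^{r,s}$.
\end{theorem}

\begin{proof}
Since $\sigma\p^{-1}\sigma^{-1}=\p$, the map $q\mapsto\sigma q^{-1}\sigma^{-1}$
matches the twisted isomorphisms for $r=6$ with those for $r=1$. So let $r=6$.
Consider $B(s\Lambda_6)$ with the operators $f_i$ and the weights $\wt$, and
also with the operators $f_{\p(i)}$ and the weights $\p^{-1}\circ\wt$, where
$i\in I\setminus\{6\}$. These are two classical crystals for the same Levi
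subalgebra, with the same character. An isomorphism between them is a twisted
isomorphism $p$ with $\wt\circ p=\p\circ\wt$.

By Theorem~\ref{t:strings} for $E_6$, the $I\setminus\{6\}$-highest weight nodes
have exponents
\[
 (0,0,0,0,0,0,0,0,\;P,P,P,P,P,P,P,Q),\qquad 0\le P\le Q\le s.
\]
Their $D_5$-weights $P\Lambda_1+(Q-P)\Lambda_5$ are distinct. Hence the
restriction to $I\setminus\{6\}$ has no nontrivial automorphism, and $p$ is the
only twisted isomorphism.

By Theorem~\ref{t:strings} for $D_5$, the $K$-highest weight nodes $b$ in the
$D_5$-component given by $(P,Q)$ have exponents of the form $(R,R,R,R,S,S,S,T)$.
The coefficients of $\alpha_1,\dots,\alpha_6$ in $s\Lambda_6-\wt(b)$ are then
\[
 R+T,\quad P+R,\quad P+R+S,\quad 2P+R+S,\quad 2P+S,\quad P+Q.
\]
These determine $P,Q,R,S,T$, so $b$ is determined by its weight. As $p^3$
preserves weights and $K$-arrows, it is the identity, while $p$ itself moves the
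weight $s\Lambda_6$. The last assertion follows from Lemma~\ref{l:twisted}.
\end{proof}

\subsection{Affine structures for $\Lambda_2$}\label{ss:L2}

Fix $s\ge1$ and let $B=\bigoplus_{k=0}^sB(k\Lambda_2)$. For
$b\in B(k\Lambda_2)$ put $k(b)=k$ and $m(b)=\wt_2(b)+\wt_3(b)+\wt_5(b)$. For
$r\in\{1,6\}$, let $H^r$ be the set of $I\setminus\{r\}$-highest weight nodes of
$B$. We begin with a new derivation of the branching
rule~\cite[Proposition~3.19]{JS10}.

\begin{proposition}\label{p:branch}
For $r\in\{1,6\}$, the map $(\wt_2,\wt_3,\wt_5,\varphi_r)$ is a bijection from
$H^r\cap B(k\Lambda_2)$ to the set of quadruples of nonnegative integers with
sum $k$. Writing $L_i=\wt_i$ for $i=2,3,5$, we have $\wt_4=0$ on $H^r$ and
\begin{equation}\label{e:topwt}
 (\wt_0,\wt_1,\wt_6)=
 \begin{cases}
  (-2L_2-L_3,\ 0,\ -L_3-2L_5)&\text{on }H^6,\\
  (-2L_2-L_5,\ -2L_3-L_5,\ 0)&\text{on }H^1.
 \end{cases}
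\end{equation}
\end{proposition}

\begin{proof}
Using $\sigma$, we may assume $r=6$. Theorem~\ref{t:strings} for
$\lambda=k\Lambda_2$ gives
\[
\begin{array}{c|cccccccccccccccc}
 i_j&1&3&4&2&5&4&3&1&6&5&4&2&3&4&5&6\\ \hline
 A_j&0&0&0&0&0&P&P&P&0&P&P&P&P&Q&Q&Q\\
 n_j&0&0&0&P&0&P&P&P&0&P&P&Q&P&Q&Q&R\\
 U_j&0&0&0&k&0&P&P&P&0&P&P&k&P&Q&Q&P+Q
\end{array}
\]
The node with these exponents has
\[
 (\wt_2,\wt_3,\wt_5,\varphi_6)=(k-Q,\ Q-P,\ R-Q,\ P+Q-R).
\]
These four numbers have sum $k$, and the inequalities in the table say exactly
that they are nonnegative. The other weights are $\wt_1=\wt_4=0$,
$\wt_0=P+Q-2k$ and $\wt_6=P+Q-2R$.
\end{proof}

The following theorem and its corollary are the main result of Jones and
Schilling.

\begin{theorem}[{\cite[Theorem~3.22]{JS10}}]\label{t:main}
The crystal $B$ has exactly one twisted isomorphism $p$ of order three. For
$b\in H^6$, the image $p(b)$ is the unique node of $H^1$ with
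\begin{equation}\label{e:rule}
 k(p(b))=s-k(b)+m(b),\qquad \wt_{\p(i)}(p(b))=\wt_i(b)\quad(i=2,3,5).
\end{equation}
\end{theorem}

\begin{corollary}\label{c:main}
The rule $f_0=p^{-1}f_1p$ gives the only affine structure on $B$, and the
resulting crystal is isomorphic to $B^{2,s}$.
\end{corollary}

Both statements are proved after three lemmas. We first check
that~\eqref{e:rule} defines a twisted isomorphism. For a nonnegative
$\{2,3,5\}$-weight with sum $m$, each of $H^6$ and $H^1$ has one node of that
weight in each component $k$ with $m\le k\le s$, and no others. The map
$k\mapsto s-k+m$ reverses this interval, so~\eqref{e:rule} is a bijection
$H^6\to H^1$. By~\eqref{e:topwt}, it acts on weights by $\p$. It therefore
extends uniquely, one $D_5$-component at a time, to a twisted isomorphism of $B$
with $\wt\circ p=\p\circ\wt$. From now on $p$ denotes this map. Since
$k=m+\varphi_r$ on $H^r$, we have
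\begin{equation}\label{e:swap}
 s-k(p(b))=\varphi_6(b),\qquad \varphi_1(p(b))=s-k(b)\qquad(b\in H^6).
\end{equation}

Let $H$ be the set of $K$-highest weight nodes of $B$. The map $p$ permutes $H$,
and $p^3$ preserves the $K$-arrows. So to prove that $p^3=1$, it is enough to
compute $p$ on $H$. For $b\in H$, let $\hat b\in H^6$ be the highest weight node
of the $I\setminus\{6\}$-component of $b$.

\begin{lemma}\label{l:coordinates}
There are functions $x_a,y_a,h_a$ $(a=0,1,6)$ and $v,w$ on $H$ that identify $H$
with the set of nonnegative integer solutions of~\eqref{e:simplex}, and that
have the following properties.
\begin{enumerate}
\item $h_0(b)=s-k(b)$, $h_1(b)=\varphi_1(b)$ and $h_6(b)=\varphi_6(\hat b)$.
\item $x_1(b)$ is the largest $n$ such that $b\in f_1^n(H)$.
\item If $a'$ denotes the neighbor of $a\in\{0,1,6\}$ in the Dynkin diagram,
then
\[
 \wt_4=v+w,\qquad \wt_{a'}=x_a+y_a,\qquad
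 \wt_{a'}-\wt_a=3x_a+(y_0+y_1+y_6+v+w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $h_0$ and $h_6$ by (1), and put $L_i=\wt_i(\hat b)$. By
Proposition~\ref{p:branch}, choosing $\hat b$ amounts to choosing nonnegative
integers $L_2,L_3,L_5,h_0,h_6$ with sum $s$. The possible $b$ for a given
$\hat b$ are listed by Theorem~\ref{t:strings} for $D_5$ and
$\lambda=L_2\Lambda_2+L_3\Lambda_3+L_5\Lambda_5$:
\[
\begin{array}{c|cccccccc}
 i_j&1&3&4&2&5&4&3&1\\ \hline
 A_j&0&0&t&t&t&\max(d_2,d_5)&d_4&d_3\\
 n_j&0&t&t&d_2&d_5&d_4&d_3&d_1\\
 U_j&0&L_3&t&L_2+t&L_5+t&d_2+d_5-t&L_3-t+d_4&t+d_3
\end{array}
\]
The remaining nine coordinates are slacks in these inequalities:
\begin{align*}
 x_0&=L_2+t-d_2, & y_0&=d_4-d_2,       & h_1&=t+d_3-d_1,\\
 x_1&=d_1-d_3,   & y_1&=L_3-t+d_4-d_3, & v&=d_3-d_4,\\
 x_6&=L_5+t-d_5, & y_6&=d_4-d_5,       & w&=d_2+d_5-t-d_4.
\end{align*}
This change of variables is invertible over the integers:
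\begin{align*}
 t&=x_1+h_1,   & d_4&=t+y_0+y_6+w, & L_2&=x_0+y_6+w,\\
 d_2&=t+y_6+w, & d_3&=d_4+v,       & L_3&=t+y_1+v,\\
 d_5&=t+y_0+w, & d_1&=d_3+x_1,     & L_5&=x_6+y_0+w.
\end{align*}
If the nine slacks are nonnegative, then these formulas give the other required
inequalities, namely $L_2,L_5\ge0$ and $0\le t\le\min(L_3,d_2,d_5)$. They also
turn $L_2+L_3+L_5+h_0+h_6=s$ into~\eqref{e:simplex}. This establishes the
bijection.

The last assertion of Theorem~\ref{t:strings} gives $h_1=\varphi_1$. If
$h_1(b)>0$, then $f_1$ raises only the exponent $d_1$. So it replaces
$(x_1,h_1)$ by $(x_1+1,h_1-1)$ and fixes the other coordinates, which proves
(2). Finally, (3) is obtained by substituting~\eqref{e:topwt} and the formulas
above into
\[
 \wt(b)=\wt(\hat b)-t(\alpha_3+\alpha_4)-\sum_{i=1}^5d_i\alpha_i.\qedhere
\]
\end{proof}

\begin{example}
For $s=1$, the set $H$ has ten nodes, one for each variable other than $w$. They
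correspond to the $D_4$-decomposition $79=3\cdot1+6\cdot8+28$. The three nodes
with some $h_a=1$ have weight zero. For $a=0$ this is the node of $B(0)$, and
for $a=1,6$ it is the middle of the $a$-string from $\alpha_a$ to $-\alpha_a$ in
$B(\Lambda_2)$.
\end{example}

The construction of the coordinates treats $0$, $1$ and $6$ quite differently,
but equation~\eqref{e:simplex} and the weight formulas are symmetric in them.
This is enough to determine $p$.

\begin{lemma}\label{l:rotate}
For $b\in H$ and $a\in\{0,1,6\}$ we have
\[
 x_{\p(a)}(p(b))=x_a(b),\qquad y_{\p(a)}(p(b))=y_a(b),\qquad
 h_{\p(a)}(p(b))=h_a(b),
\]
and $p$ preserves $v$ and $w$.
\end{lemma}

\begin{proof}
Since $p$ permutes $H$ and~\eqref{e:simplex} is symmetric, the two sides of each
identity have the same sum over $b\in H$. To prove one of the identities, it
therefore suffices to prove it as an inequality, in the same direction for all
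$b$.

The node $b$ is obtained from $\hat b$ by operators $f_i$ with $i\ne6$, and so
$p(b)$ is obtained from $p(\hat b)$ by operators $f_i$ with $i\ne1$.
By~\eqref{e:mono}, we have $h_6\le\varphi_6$ on $H$ and
$\varphi_1(p(b))\ge\varphi_1(p(\hat b))$. Together with~\eqref{e:swap}, this
gives
\begin{align*}
 h_0(p(b))&=s-k(p(\hat b))=\varphi_6(\hat b)=h_6(b),\\
 h_1(p(b))&\ge\varphi_1(p(\hat b))=s-k(\hat b)=h_0(b),\\
 h_6(p(b))&\le\varphi_6(p(b))=\varphi_1(b)=h_1(b).
\end{align*}
The three identities for $h$ follow.

Next let $c\in H$ with $f_6c\ne\zero$. Write $c=f_1^nc'$ with $n=x_1(c)$ and
$c'\in H$. Then $f_6c=f_1^nf_6c'$, and both $f_6c$ and $f_6c'$ lie in $H$
by~\eqref{e:mono}. Hence $x_1(f_6c)\ge x_1(c)$ by Lemma~\ref{l:coordinates}(2).
On the other hand, $f_6$ raises
\[
 3(x_6-x_1)=(\wt_5-\wt_6)-(\wt_3-\wt_1)
\]
by $3$. Therefore $x_6(f_6c)\ge x_6(c)+1$. Now if $x_1(b)=n$, then
$b\in f_1^n(H)$, so $p(b)\in f_6^n(H)$ and $x_6(p(b))\ge n$. This proves the
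identity $x_6(p(b))=x_1(b)$.

By Lemma~\ref{l:coordinates}(3), the node whose coordinates are the rotated
coordinates of $b$ has weight $\p(\wt(b))=\wt(p(b))$. We have shown that it also
shares $h_0,h_1,h_6$ and $x_6$ with $p(b)$. These data determine a node of $H$:
the weight gives $x_a-x_6$, $x_a+y_a$ and $v+w$, and then~\eqref{e:simplex}
gives $v+2w$. So this node is $p(b)$.
\end{proof}

Uniqueness follows from a summation argument of the same kind.

\begin{lemma}\label{l:unique}
If $q$ is a twisted isomorphism of $B$ such that $f_0=qf_6q^{-1}$ is an affine
structure, then $q=p$.
\end{lemma}

\begin{proof}
Like $p$, the map $q$ restricts to a bijection $H^6\to H^1$ that permutes
$\wt_2,\wt_3,\wt_5$ according to $\p$, and it is determined by this restriction.
So by Proposition~\ref{p:branch}, it suffices to show that $k(q(b))=k(p(b))$ for
all $b\in H^6$. The same proposition gives
\[
 \varphi_0(c)=\varphi_6(q^{-1}(c))\le s-m(c)\qquad\text{for all }c\in H^1.
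\]
Given $b\in H^6$, let $c$ be obtained from $q(b)$ by applying $f_1$ as often as
possible. Then $c\in H^1$ and $\varphi_1(c)=0$, so $m(c)=k(c)=k(q(b))$.
By~\eqref{e:swap}, and by~\eqref{e:mono} for the colors $0$ and $1$,
\[
 s-k(p(b))=\varphi_6(b)=\varphi_0(q(b))\le\varphi_0(c)\le s-k(q(b)).
\]
The two ends have the same sum over $b\in H^6$, so they are equal for every $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:main}]
By Lemma~\ref{l:rotate}, $p$ has order three on $H$, and hence on $B$. Any
twisted isomorphism of order three equals $p$ by Lemmas~\ref{l:twisted}(1)
and~\ref{l:unique}. The rule $f_0=pf_6p^{-1}=p^{-1}f_1p$ is an affine structure
by Lemma~\ref{l:twisted}(1), and it is the only one by Lemmas~\ref{l:twisted}(2)
and~\ref{l:unique}. In particular, it is the affine structure of $B^{2,s}$.
\end{proof}

\subsection{The conjecture for $E_7$}\label{ss:E7}

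Now let $B=\bigoplus_{k=0}^sB(k\Lambda_1)$ be of type $E_7$, let $k(b)$ again
denote the component of $b$, and put $m=\wt_1+\wt_2+\wt_6$. Let $H^7$ be the set
of $I\setminus\{7\}$-highest weight nodes. By Theorem~\ref{t:strings}, the nodes
of $H^7\cap B(k\Lambda_1)$ have exponents
\[
 (0,0,0,0,0,0,0,0,0,\;P,P,P,P,P,P,P,Q,\;0,P,P,P,P,Q,Q,Q,Q,R),
\]
where $0\le P\le Q\le k$ and $Q\le R\le P+Q$. They satisfy
$\wt_3=\wt_4=\wt_5=0$ and
\[
 (\wt_1,\wt_2,\wt_6,\varphi_7)=(k-Q,\ Q-P,\ R-Q,\ P+Q-R).
\]
As in Proposition~\ref{p:branch}, each quadruple of nonnegative integers with
sum $k$ occurs once. Hence there is a unique twisted isomorphism $p$ of $B$
which, on $H^7$, exchanges $\wt_1$ with $\wt_6$, preserves $\wt_2$, and
satisfies $k(p(b))=s-k(b)+m(b)$. Its square fixes $H^7$ pointwise and preserves
the $I\setminus\{7\}$-arrows, so $p^2=1$. The following statement
contains~\cite[Conjecture~3.26]{JS10}.

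\begin{theorem}\label{t:E7}
The operator $f_0=pf_7p$ commutes with $f_7$ and gives the only affine structure
on $B$. The resulting crystal is isomorphic to $B^{1,s}$ of type $E_7^{(1)}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:twisted}(2), every affine structure on $B$ has the form
$qf_7q^{-1}$. The proof of Lemma~\ref{l:unique} shows that $q=p$, once both
colors $1$ and $6$ there are replaced by $7$, and $\wt_2,\wt_3,\wt_5$ are
replaced by $\wt_1,\wt_2,\wt_6$. Since $B^{1,s}$ is an affine structure on $B$,
its $0$-arrows are given by $pf_7p$. They commute with $f_7$ because $0$ and $7$
are not adjacent.
\end{proof}

\section{Outlook}\label{s:outlook}

Unlike Theorem~\ref{t:main}, Theorem~\ref{t:E7} depends on the existence of the
Kirillov--Reshetikhin crystal. It would be interesting to see the commutation of
$pf_7p$ with $f_7$ directly in string coordinates.

Theorem~\ref{t:strings} holds for every highest weight, so it can also be
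applied to the nodes $r=3,4,5$ of $E_6^{(1)}$. We do not know whether the
$K$-highest weight nodes then admit coordinates as symmetric as those of
Lemma~\ref{l:coordinates}. Our arguments need at least two nodes in the orbit of
$0$, and so they say nothing about type $E_8^{(1)}$.

\end{document}
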